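# Explicit formulas for hyperbolic metrics on the sphere with four or more singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic metric on the sphere with three cusps or cone points is known in terms of hypergeometric functions. We prove the corresponding formula for four singular points, in arbitrary position and with arbitrary cone angles in $[0,\pi]$. This covers every four-punctured sphere and every hyperbolic orbifold sphere with four singular points. It establishes a saddle-point formula predicted by Liouville field theory. For any number of points and all admissible angles, we also expand the metric in a convergent series of explicit polynomials, with no unknown parameters.

## 1. Previous work and new results

Let $z_1,\dots,z_N\in\widehat{\mathbb C}$ be distinct and let $\theta_j\ge0$. Put $\alpha_j=1-\theta_j$ and assume
$$m:=\sum_j\alpha_j-2>0 .$$
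By the theorem of Picard and Heins [He], $\Omega=\widehat{\mathbb C}\setminus\{z_1,\dots,z_N\}$ carries a unique conformal metric $\rho(z)|dz|$ of curvature $-4$ with angle $2\pi\theta_j$ at $z_j$. In a local coordinate $t$ centred at $z_j$, this means $\log\rho=-\alpha_j\log|t|+O(1)$ if $\theta_j>0$, and $\log\rho=-\log|t|-\log\log(1/|t|)+O(1)$ at a cusp ($\theta_j=0$).

**Three points.** Agard [Ag] computed $\rho$ for three cusps. Anderson, Sugawa, Vamanamurthy and Vuorinen [ASVV] treated two cusps and one cone point. Kraus, Roth and Sugawa [KRS] settled all cases with $N=3$.

**More points.** For $N\ge4$ the underlying Fuchsian equation contains unknown accessory parameters. They are derivatives of the Liouville action [TZ], but that action is defined through the unknown metric. For four cusps there are implicit characterizations and numerical methods [Bo, MM].

A semiclassical argument of A. and Al. Zamolodchikov [ZZ] predicts a solution for $N=4$ in terms of a power series, the classical conformal block, and one real saddle-point equation. Hadasz, Jaskólski and Piątek tested this conjecture numerically [HJP], and [HJ] derives the metric from it conditionally. The series is known to have a positive radius of convergence [Me]; see [DGP] for the torus. I know of no earlier proof of a formula valid for all positions of four or more points.

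### 1.1 Four points

For $\operatorname{Im}\tau>0$ put $r=e^{i\pi\tau/2}$ and $q=r^2$. In terms of theta constants, let $x=\vartheta_2^4/\vartheta_3^4$ and $K=\frac\pi2\vartheta_3^2$. The function
$$z=x\operatorname{sn}^2(2Ku/\pi)$$
is a double cover of the sphere by $\mathbb C/(\pi\mathbb Z+\pi\tau\mathbb Z)$, with $|dz/du|=\frac4\pi|K|\,|z(z-x)(z-1)|^{1/2}$. It sends
$$(\omega_1,\omega_2,\omega_3,\omega_4)=\left(0,\tfrac\pi2,\tfrac{\pi+\pi\tau}2,\tfrac{\pi\tau}2\right)\quad\text{to}\quad(z_1,z_2,z_3,z_4)=(0,x,1,\infty).$$
After relabelling and a Möbius map, **any** four distinct points have this form with $\tau$ in the modular fundamental domain. Then $|q|\le e^{-\pi\sqrt3/2}<1/15$.

Put $g_j=\theta_j^2-\frac14$ and $\wp_*(u)=\sum_{k\in\mathbb Z}\sin^{-2}(u+k\pi\tau)$. Heun's equation in elliptic form is
$$\psi''=(V-E)\psi,\qquad V(u)=\sum_{j=1}^4g_j\,\wp_*(u-\omega_j).\tag{1}$$
Let $\varphi_\pm$ be its Frobenius solutions of the form $u^{1/2\pm\theta_1}(1+c_1u^2+c_2u^4+\cdots)$.

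For $n\ge1$ put $a_n=g_1+(-1)^ng_2$, $b_n=g_4+(-1)^ng_3$, and
$$v_n=\frac{nr^n(a_n+q^nb_n)}{1-q^{2n}},\qquad v_{-n}=\frac{nr^n(b_n+q^na_n)}{1-q^{2n}} .$$
The recursion
$$y_0=0,\qquad (n+\sigma)y_n=v_n-\sum_{j+k=n}y_jy_k\quad(n\in\mathbb Z\setminus\{0\})\tag{2}$$
determines power series $y_n=O(r^{|n|})$ order by order. With $\lambda=\sigma^2$, define
$$E(\lambda,q)=\lambda+4\sum_{n\in\mathbb Z}y_ny_{-n}=\lambda+\sum_{n\ge1}E_nq^n,\qquad H(\lambda,q)=\sum_{n\ge1}\frac{E_n}{n}q^n .\tag{3}$$
For example, $E_1=8(\theta_1^2-\theta_2^2)(\theta_4^2-\theta_3^2)/(\lambda-1)$. Subscripts such as $\lambda$ and $\theta_1$ denote partial derivatives.

Finally, for $p>0$ and with the standard branch of $\log\Gamma$, put
$$G(a,b)=\Gamma\!\left(\tfrac{1+a+b+ip}2\right)\Gamma\!\left(\tfrac{1+a-b+ip}2\right),\qquad L(p,q)=-\log|q|-\operatorname{Re}H_\lambda(-p^2,q),$$
$$\Theta(p)=\pi+p\log16+\operatorname{Im}\Big[-4\log\Gamma(1+ip)+\sum_{\pm,\pm}\Big(\log\Gamma\big(\tfrac{1\pm\theta_1\pm\theta_2+ip}2\big)+\log\Gamma\big(\tfrac{1\pm\theta_3\pm\theta_4+ip}2\big)\Big)\Big].$$

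**Theorem 1.** *Let $\theta_1,\dots,\theta_4\in[0,\frac12]$, not all equal to $\frac12$, and let $0<|q|\le1/15$.*

**(a)** *Each $E_n$ is rational in $\lambda$ and polynomial in the $\theta_j^2$. For all $\lambda\le0$ we have $|E_n|\le8^n/2$, so the series (3) converge geometrically.*

**(b)** *The equation*
$$\Theta(p)=p\,L(p,q)\tag{4}$$
*has a least positive root $p$.*

**(c)** *For this $p$, and with $E=E(-p^2,q)$ in (1),*
$$\boxed{\ \rho(z)=\frac{\pi\theta_1}{2|K|\,|z(z-x)(z-1)|^{1/2}\,\big(R^{-1}|\varphi_-(u)|^2-R\,|\varphi_+(u)|^2\big)}\ }\tag{5}$$
*where*
$$R=\frac{\Gamma(1-\theta_1)}{\Gamma(1+\theta_1)}\left|\frac{G(\theta_1,\theta_2)}{G(-\theta_1,\theta_2)}\right|\exp\!\Big(\tfrac12\operatorname{Re}H_{\theta_1}(-p^2,q)\Big).\tag{6}$$
*The solutions $\varphi_\pm$ may be continued along any common path. If $\theta_1=0$, formula (5) means its limit as $\theta_1\to0$ with $p$ fixed.*

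For four cusps, (4) is the conjectural saddle-point equation (4.13) of [HJ]. Their momentum is $p/2$, and their series $h$ corresponds to $-H/4$. Here $H$ is defined by (2) and (3). Its interpretation as a limit of quantum conformal blocks is neither used nor proved.

As a numerical illustration, take four cusps and $\tau=i$, where it is classical that $\cosh\pi p=3$. Then $\Theta(p)/p\approx3.14199$. The first term $H\approx-4q^2/(4-\lambda)$ already gives $L\approx3.14199$.

### 1.2 Any number of points and any angles

Identify $\widehat{\mathbb C}$ with the unit sphere $\mathbb S\subset\mathbb R^3$, writing $\xi,\xi_j$ for the images of $z,z_j$. Let $\Delta$ be the Laplacian of $\mathbb S$. Put
$$d_j=\frac{1-\langle\xi,\xi_j\rangle}2,\qquad\beta=\frac1{2\sum_j|\alpha_j|},$$
and expand
$$f_w=-\sum_j\alpha_j\log\big(d_j+(1-d_j)(1-w)^\beta\big)=\sum_{n\ge1}F_nw^n .\tag{7}$$
Set $P_0=1$ and, for $n\ge1$,
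$$s_n=\frac1n\sum_{k=1}^{n-1}k\,\ell_kP_{n-k},\qquad \ell_n=-(m-\Delta)^{-1}(\Delta F_n+ms_n),\qquad P_n=\ell_n+s_n .\tag{8}$$
All of these are polynomials in $\xi$ of degree at most $n$. The operator $m-\Delta$ multiplies spherical harmonics of degree $k$ by $m+k(k+1)$. So each $P_n$ is obtained by finitely many rational operations.

**Theorem 2.** *For every $N$, all distinct $z_j$, and all $\theta_j\ge0$ with $m>0$,*
$$\rho(z)^2=\frac{m}{2(1+|z|^2)^2}\sum_{n=0}^\infty P_n(\xi).$$
*The series converges locally uniformly on $\Omega$.*

Theorem 1 gives geometric convergence, but is proved only for angles at most $\pi$. Theorem 2 has no restriction, but no rate of convergence is claimed for it.

## 2. A stability lemma

Put $\Lambda=2(1+|z|^2)^2\rho^2$ and $h=\prod d_j^{-\alpha_j}$, and write $\Lambda=he^U$. On $\Omega$ we have $\Delta\log\Lambda=\Lambda+2$ and $\Delta\log d_j=-1$. Hence
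$$\Delta U=he^U-m .\tag{9}$$
Since $\Lambda\in L^1$ and $U=o(\log d_j)$ at $z_j$, equation (9) holds on all of $\mathbb S$ in the sense of distributions.

**Lemma 3.** *Let $\Lambda_k=h_ke^{U_k}$, where $\Delta U_k=\Lambda_k-m_k$, in either of the following situations.*

1. *$h_k=\prod(d_j+\varepsilon_k(1-d_j))^{-\alpha_j}$ with $\varepsilon_k\to0^+$, $m_k=m$, and $U_k$ is real and $C^2$.*
2. *$h_k,m_k,U_k$ belong to hyperbolic metrics whose singular points and angles converge to those of $\rho$.*

*Then $\Lambda_k\to\Lambda$ locally uniformly on $\Omega$. In case 2 all derivatives converge as well.*

*Proof.* In case 1 let $\Psi_k$ be the identity. In case 2 choose diffeomorphisms $\Psi_k$ of $\mathbb S$ tending to the identity in $C^2$. Choose them so that, on a fixed neighbourhood of each $z_j$, $\Psi_k$ is a rotation taking the moving singular point to $z_j$. Put
$$\tilde U_k=U\circ\Psi_k,\qquad e_k=h_ke^{\tilde U_k}-m_k-\Delta\tilde U_k .$$

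Away from the $z_j$, $e_k\to0$ uniformly. Near $z_j$ we have
$$e_k\circ\Psi_k^{-1}=(h_k\circ\Psi_k^{-1}-h)e^U+m-m_k,\qquad h_k\circ\Psi_k^{-1}\le Cd_j^{-\alpha},$$
with $\alpha=1$ if $z_j$ is a cusp and some $\alpha<1$ otherwise. In both cases $d_j^{-\alpha}e^U$ is integrable. By dominated convergence, $\|e_k\|_1\to0$.

The difference $D_k=U_k-\tilde U_k$ satisfies $\Delta D_k=h_k(e^{U_k}-e^{\tilde U_k})+e_k$. Integrating Kato's inequality $\Delta|D_k|\ge\operatorname{sgn}(D_k)\Delta D_k$ over $\mathbb S$ gives
$$\|h_k(e^{U_k}-e^{\tilde U_k})\|_1\le\|e_k\|_1 .$$
Thus $\|\Delta D_k\|_1\to0$ and $\Lambda_k\to\Lambda$ in $L^1_{\rm loc}(\Omega)$.

On compact subsets of $\Omega$ we have $\Delta\log\Lambda_k\ge-C$, and $\int\Lambda_k=4\pi m_k$ is bounded. The sub-mean-value and Jensen inequalities therefore bound $\Lambda_k$ locally uniformly. So $\Delta D_k$ is locally uniformly bounded too.

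Green's representation formula now shows that $D_k$ minus its mean tends to $0$ locally uniformly on $\Omega$. The $L^1_{\rm loc}$ convergence of $\Lambda_k$ forces the means to tend to $0$. The last assertion follows from interior elliptic estimates. ∎

## 3. Proof of Theorem 2

Expanding solutions of Liouville's equation in a parameter goes back to Poincaré [Po]. The next lemma gives a domain of analyticity large enough for a single expansion to suffice.

**Lemma 4.** *Let $f\in C^{1/2}(\mathbb S,\mathbb C)$ satisfy $\omega:=\max\operatorname{Im}f-\min\operatorname{Im}f<\pi/2$. There is a unique $U\in C^{2,1/2}(\mathbb S,\mathbb C)$ with*
$$\Delta U=e^{f+U}-m,\qquad|\operatorname{Im}(f+U)|<\pi/2 .$$
*It depends holomorphically on $f$.*

*Proof.* If $\operatorname{Re}c>0$, then $\Delta-c:C^{2,1/2}\to C^{1/2}$ is injective, by integration by parts. It has index zero, so it is invertible. This applies to the linearization at a solution. It also gives uniqueness, because the difference of two solutions $U_1,U_2$ is annihilated by $\Delta-c$ with $c=\int_0^1e^{f+tU_1+(1-t)U_2}dt$.

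At a maximum of $\operatorname{Im}U$ we have $\sin\operatorname{Im}(f+U)\le0$, so $\max\operatorname{Im}U\le-\min\operatorname{Im}f$. Likewise $\min\operatorname{Im}U\ge-\max\operatorname{Im}f$. Every solution therefore satisfies the stronger bound
$$|\operatorname{Im}(f+U)|\le\omega .$$
At a maximum of $\operatorname{Re}U$ we then get $|e^{f+U}|\le m/\cos\omega$. At a minimum we get $|e^{f+U}|\ge m$. This bounds $U$ uniformly, and hence in $C^{2,1/2}$ by elliptic estimates.

The set of $t\in[0,1]$ for which the problem with data $tf$ is solvable contains $0$, where $U=\log m$. It is open by the implicit function theorem and closed by these bounds. Holomorphic dependence also follows from the implicit function theorem. ∎

Let $w\in\mathbb C\setminus[1,\infty)$. The argument of $d_j+(1-d_j)(1-w)^\beta$ lies between $0$ and $\beta\arg(1-w)$. So the oscillation of $\operatorname{Im}f_w$ is less than $\pi\beta\sum|\alpha_j|=\pi/2$.

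Lemma 4 gives $\Lambda_w=e^{f_w+U_w}$, which is holomorphic in $w$, has positive real part, and equals $m$ at $w=0$. Write
$$\Lambda_w=m\sum_{n\ge0} P_nw^n=m\exp\sum_{n\ge1}\ell_nw^n .$$
Comparing coefficients gives $P_n=\ell_n+s_n$ and $\Delta(\ell_n-F_n)=mP_n$. This is (8).

For real $w<1$, $U_w$ is real by uniqueness. Lemma 3 shows that $\Lambda_w\to\Lambda$ as $w\uparrow1$, uniformly on any compact set $\Omega'\subset\Omega$.

This limit also holds in the sector $|\arg(1-w)|\le3\pi/4$. Indeed, let $\xi^{(k)}\in\Omega'$ and $\delta_k\to0^+$. The functions
$$t\mapsto\Lambda_{1-\delta_kt}(\xi^{(k)})/\Lambda(\xi^{(k)})$$
have positive real part on $\mathbb C\setminus(-\infty,0]$ and tend to $1$ for $t>0$. By Montel's theorem they tend to $1$ uniformly on the arc $|t|=1$, $|\arg t|\le3\pi/4$.

We finish with the contour of Flajolet and Odlyzko [FO]. Let $\gamma_n$ be the boundary of
$$\{|w|<2,\ |1-w|>1/n,\ |\arg(1-w)|<3\pi/4\}.$$
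For $n\ge2$,
$$m\sum_{k\le n}P_k-\Lambda=\frac1{2\pi i}\int_{\gamma_n}\frac{\Lambda_w-\Lambda}{(1-w)w^{n+1}}\,dw .$$
On the straight parts of $\gamma_n$ we have $|w|\ge1+|1-w|/\sqrt2$. Hence $\int_{\gamma_n}|dw|/(|1-w||w|^{n+1})$ is bounded, and its part over $|1-w|\ge\delta$ tends to $0$ for each $\delta>0$. The sectorial limit shows that the right side tends to $0$ uniformly on $\Omega'$. ∎

## 4. Convergence of the four-point series

Let $\Pi$ be the strip $0<\operatorname{Im}u<\frac\pi2\operatorname{Im}\tau$. For a $\pi$-periodic holomorphic function on $\Pi$, let $\langle\cdot\rangle$ be its mean over a horizontal period. Put $\eta=e^{2iu}/r$, so that $|\eta|=1$ on the middle line of $\Pi$. The expansion $\sin^{-2}u=-4\sum_{n\ge1}ne^{2inu}$ gives
$$\langle\wp_*\rangle=0,\qquad V=-4\sum_{n\ne0}v_n\eta^n .$$
Let $T\psi(u)=\psi(u+\pi)$ act on the solutions of (1) in $\Pi$. It has determinant $1$.

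**Lemma 5.** *Let all $\theta_j\in[0,\frac12]$. Then Theorem 1(a) holds. The function $E$ is holomorphic for $|q|<1/8$, for $\lambda$ near $(-\infty,0]$, and for the $g_j$ near $[-\frac14,0]$. With $E=E(\sigma^2,q)$, the eigenvalues of $T$ are $e^{\pm i\pi\sigma}$. Moreover,*
$$|E_\lambda-1|\le\tfrac13,\qquad|H_\lambda|\le\tfrac13\qquad(\lambda<0,\ |q|\le1/15).\tag{10}$$

*Proof.* We have $|a_1|\le\frac14$ and $|a_1|+|a_2|\le\frac12$, and likewise for $b_n$. Both sequences have period $2$. Grouping consecutive terms gives
$$\sum_{n\ne0}\Big|\frac{v_n}n\Big|\le\sum_{n\ge1}\frac{|r|^n(|a_n|+|b_n|)}{1-|q|^n}\le\frac12\sum_{n\ge1}\frac{|r|^n}{1-|q|^n}.$$
Separate the terms $n=1,2$ and bound the rest by a geometric series. The result is less than
$$\tfrac12(0.4041+0.1270+0.0686)<0.3\quad\text{if }|q|\le\tfrac18,$$
$$\tfrac12(0.277+0.067+0.024)<0.19\quad\text{if }|q|\le\tfrac1{15}.$$

For $y\in\ell^1(\mathbb Z\setminus\{0\})$, let $o$ and $e$ be the norms of its odd-indexed and even-indexed parts. Then
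$$\sum_{n\ne0}\frac{|(y*y)_n|}{|n|}\le2oe+\tfrac12(o^2+e^2)\le\tfrac34\|y\|^2 .$$

Let $|\operatorname{Re}\sigma|<0.001$, so that $|n+\sigma|\ge0.999|n|$, and let $|q|\le1/8$. The map
$$y\mapsto\big((v_n-(y*y)_n)/(n+\sigma)\big)_{n\neq0}$$
preserves the ball $\|y\|\le0.46$, because $0.3+\frac34(0.46)^2<0.999\cdot0.46$. Its Lipschitz constant there is at most $0.92/0.999<1$. These bounds persist for nearby complex $g_j$. The fixed point is thus holomorphic in all parameters, and its Taylor series in $r$ is the formal solution of (2).

For imaginary $\sigma$ and $|q|\le1/15$ the ball $\|y\|\le0.23$ is also preserved, since $0.19+\frac34(0.23)^2<0.23$.

By (2) and (3), the function
$$\psi_+=\exp\Big(i\sigma u+\sum_{n\ne0}y_n\eta^n/n\Big)$$
solves (1) on the middle line, and so extends to a solution on $\Pi$. Its multiplier under $T$ is $e^{i\pi\sigma}$.

Replacing $r$ by $-r$ multiplies $y_n$ by $(-1)^n$, so $E$ is a function of $q$. For imaginary $\sigma\ne0$, the values of $E$ at $\sigma$ and at $-\sigma$ both solve $\operatorname{tr}T=2\cos\pi\sigma$. The trace is holomorphic in $(E,r)$ and equals $2\cos\pi\sqrt E$ at $r=0$, where $E=\sigma^2$ is a simple root. So the two values agree for small $r$, and hence always. Thus $E$ is a function of $\lambda$.

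The recursion now gives the algebraic assertions in (a). The bound follows from Cauchy's inequality and $|E-\lambda|\le2\|y\|^2<\frac12$.

Now take $\sigma=ip$ with $p>0$. Let $\psi_-$ be the solution belonging to $-\sigma$, and put
$$Z=\frac{\psi_+\psi_-}{\psi_+'\psi_--\psi_+\psi_-'} .$$
Under a variation of $\sigma$ or $g_1$,
$$(\delta\psi_+'\,\psi_--\delta\psi_+\,\psi_-')'=(\delta V-\delta E)\psi_+\psi_- .$$
Integration over a period gives $i\,\delta\sigma=\langle(\delta V-\delta E)Z\rangle$. Therefore
$$2\sigma E_\lambda\langle Z\rangle=-i,\qquad\langle\wp_*Z\rangle=E_{g_1}\langle Z\rangle .\tag{11}$$

Also $\langle1/Z\rangle=2i\sigma$, so $1/E_\lambda=\langle Z\rangle\langle1/Z\rangle$. If $|q|\le1/15$, then $Z$ is a constant times $e^\chi$, where $\langle\chi\rangle=0$ and $|\chi|\le0.46$ on the middle line. Hence
$$|\langle e^{\pm\chi}\rangle-1|\le e^{0.46}-1.46<\tfrac18,\qquad|E_\lambda-1|\le(8/7)^2-1<\tfrac13 .$$
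Schwarz's lemma gives $|E_\lambda-1|\le5|q|$. Since $H_\lambda=\int_0^q(E_\lambda-1)\,dq/q$, this proves (10). ∎

## 5. Connection coefficients

Formulas of the following kind arose in field theory [NRS, BIPT] and were checked perturbatively in [LN]. We give a direct proof.

Assume $0<\theta_j<\frac12$ for all $j$. Let $\sigma=ip$ with $p>0$, let $|q|<1/8$, and take $E=E(-p^2,q)$. Let $\tilde\varphi_\pm=(\omega_4-u)^{1/2\pm\theta_4}(1+\cdots)$ be the Frobenius solutions at $\omega_4$. On $\Pi$, with the arguments of $u$ and $\omega_4-u$ in $(0,\pi)$, write
$$\varphi_\pm=A_\pm\psi_++B_\pm\psi_-,\qquad\tilde\varphi_\pm=\tilde A_\pm\psi_++\tilde B_\pm\psi_- .$$
Define the unimodular number
$$S(a,b)=4^{ip}\,\frac{\Gamma(1-ip)}{\Gamma(1+ip)}\,\frac{G(a,b)}{\overline{G(a,b)}} .$$

**Lemma 6.** *All eight coefficients are nonzero. The ratio $|B_-/B_+|$ equals the number $R$ in (6), and*
$$X_\pm:=\frac{A_\pm\tilde B_\pm}{B_\pm\tilde A_\pm}=S(\pm\theta_1,\theta_2)\,S(\pm\theta_4,\theta_3)\,e^{\sigma(i\pi\tau+H_\lambda)} .\tag{12}$$

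*Proof.* We treat $X_+$. The proof for $X_-$ is the same with $\theta_1,\theta_4$ negated. We vary $\tau$ and keep $p$ fixed.

*Step 1: constant monodromy.* Let $\hat\psi$ denote the continuation of a solution from $\Pi$ to $-\Pi$ across $(0,\pi/2)$. Define
$$J_1\psi(u)=\hat\psi(-u),\qquad J_2\psi(u)=\hat\psi(\pi-u).$$
Then $J_1=TJ_2$. The eigenvectors of $J_1$ are $\varphi_\pm$, with eigenvalues $e^{-i\pi(1/2\pm\theta_1)}$. The eigenvalues of $J_2$ are $e^{i\pi(1/2\pm\theta_2)}$.

The eigenvalues $e^{\mp\pi p}$ of $T$ are not unimodular, so $J_1$ and $T$ have no common eigenvector. Thus $A_\pm,B_\pm\ne0$. The reflection $u\mapsto\omega_4-u$ preserves $\Pi$ and exchanges $(\theta_1,\theta_2)$ with $(\theta_4,\theta_3)$. It gives the same conclusion for $\tilde A_\pm,\tilde B_\pm$.

Use the basis $A_+\psi_+,\ B_+\psi_-$, which is holomorphic in $\tau$. In it, $T$ is a constant diagonal matrix. The traces of $J_1$ and $T^{-1}J_1$ determine the diagonal of $J_1$. The eigenvector $\varphi_+=(1,1)$ then determines its other entries. So the matrices of $T,J_1,J_2$ are independent of $\tau$.

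*Step 2: the deformation field.* Put
$$f=\frac{A_+\psi_+}{B_+\psi_-},\qquad Y=\frac{\partial_\tau f}{\partial_uf}.$$
The function $Y$ is holomorphic wherever the solutions are, because their Wronskian is nonzero. It is unchanged if $f$ is composed with a Möbius map independent of $\tau$. By Step 1, $Y$ extends to an odd $\pi$-periodic holomorphic function on $|\operatorname{Im}u|<\frac\pi2\operatorname{Im}\tau$, away from $\frac\pi2\mathbb Z$.

Put $k=B_-/B_+$. In our basis $\varphi_-=k(c,1)$, with $c$ independent of $\tau$. Hence
$$\frac{f+1}{cf+1}=k\,u^{2\theta_1}(1+O(u^2)).$$
So $Y$ is holomorphic at $0$, with $Y'(0)=(\partial_\tau\log k)/(2\theta_1)$. The eigenvectors of $J_2$ show in the same way that $Y$ is holomorphic at $\pi/2$.

Apply the residue theorem to a period rectangle symmetric about $0$. Since $Y$ and $\wp_*Y$ are odd, we obtain
$$\langle Y\rangle=0,\qquad\langle\wp_*Y\rangle=-iY'(0).$$

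Define $\tilde f$ and $\tilde Y$ in the same way from $\tilde A_+,\tilde B_+$. By the reflection, and since $\partial_\tau\omega_4=\pi/2$, the function $\tilde Y+\pi/2$ is periodic, odd about $\omega_4$, and holomorphic in $0<\operatorname{Im}u<\pi\operatorname{Im}\tau$. In that strip $\wp_*$ is holomorphic and even about $\omega_4$. Therefore
$$\langle\tilde Y\rangle=-\pi/2,\qquad\langle\wp_*\tilde Y\rangle=-\tfrac\pi2\langle\wp_*\rangle=0 .$$

From $f=X_+\tilde f$ we get $Y-\tilde Y=Z\,\partial_\tau\log X_+$. Average this identity against $1$ and against $\wp_*$, and use (11):
$$\partial_\tau\log X_+=i\pi\sigma E_\lambda,\qquad\partial_\tau\log k=\tfrac{i\pi}2E_{\theta_1}.$$
Thus $X_+e^{-\sigma(i\pi\tau+H_\lambda)}$ and $ke^{-H_{\theta_1}/2}$ are independent of $\tau$.

*Step 3: the constants.* As $\operatorname{Im}\tau\to\infty$ we have $E\to\sigma^2$ and $V\to g_1\sin^{-2}u+g_2\cos^{-2}u$, while $H_\lambda,H_{\theta_1}\to0$.

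Normalize $\langle e^{\mp i\sigma u}\psi_\pm\rangle=1$. The eigenvalues of $T$ are simple, so $\psi_\pm$ converge to the solutions of the limit equation asymptotic to $e^{\pm i\sigma u}$ at $i\infty$. Also
$$\varphi_+\to(\sin u)^{\frac12+\theta_1}(\cos u)^{\frac12+\theta_2}\,{}_2F_1\!\left(\tfrac{1+\theta_1+\theta_2+\sigma}2,\tfrac{1+\theta_1+\theta_2-\sigma}2;1+\theta_1;\sin^2u\right).$$
Gauss's connection formula at infinity gives, with $C=e^{i\pi(1+2\theta_1)/4}\,\Gamma(1+\theta_1)$,
$$A_+\to C\,\frac{2^\sigma\Gamma(-\sigma)}{\overline{G(\theta_1,\theta_2)}},\qquad B_+\to C\,\frac{2^{-\sigma}\Gamma(\sigma)}{G(\theta_1,\theta_2)} .$$
Negating $\theta_1$ gives the limits of $A_-$ and $B_-$. This proves $|k|=R$ and $A_+/B_+\to-S(\theta_1,\theta_2)$. By the reflection, $e^{-i\pi\tau\sigma}\tilde B_+/\tilde A_+\to-S(\theta_4,\theta_3)$. Formula (12) follows. ∎

## 6. Proof of Theorem 1(b) and (c)

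Let $\mathcal P$ be the set of parameters $(\theta,\tau)$ allowed in the theorem. Let $\mathcal P^\circ$ be the subset where $0<\theta_j<\frac12$ for all $j$. It is connected and dense in $\mathcal P$. Put
$$W(u)=\frac1{\rho(z)\,|dz/du|}.$$
Liouville's equation implies that $Q=W_{uu}/W$ is holomorphic off the half-periods. It is also doubly periodic.

First take parameters in $\mathcal P^\circ$. Near $z_j$ there is a holomorphic coordinate $t$ in which the metric is $|dF|/(1-|F|^2)$ with $F=t^{\theta_j}$ [He, FSX]. Here $t$ is an even function of $u-\omega_j$ with a double zero, and
$$W=|(F')^{-1/2}|^2-|F(F')^{-1/2}|^2 .$$
Both $(F')^{-1/2}$ and $F(F')^{-1/2}$ solve $\psi''=Q\psi$. It follows that $Q=g_j(u-\omega_j)^{-2}+O(1)$. Hence $Q=V-E^*$ for a constant $E^*$. With $E=E^*$ in (1), it also follows that
$$W=\frac{R_1^{-1}|\varphi_-|^2-R_1|\varphi_+|^2}{2\theta_1}=\frac{R_4^{-1}|\tilde\varphi_-|^2-R_4|\tilde\varphi_+|^2}{2\theta_4}\tag{13}$$
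for some $R_1,R_4>0$. These identities persist under analytic continuation.

Since $W$ is periodic, $T$ preserves a Hermitian form of signature $(1,1)$. So $\operatorname{tr}T$ is real. By Lemma 3, $W$ and $E^*=V-Q$ depend continuously on the parameters throughout $\mathcal P$.

**Lemma 7.** *Suppose that, at a point of $\mathcal P^\circ$, $E^*=E(-p^2,q)$ for some $p>0$. Then $R_1=R$ and $\Theta(p)-pL(p,q)\in\pi\mathbb Z$.*

*Proof.* The multipliers of $\psi_\pm$ are $e^{\mp\pi p}$. Periodicity therefore forces $W=2\operatorname{Re}(\gamma\psi_+\overline{\psi_-})$ with $\gamma\ne0$. Comparing with (13) gives
$$|A_-|=R_1|A_+|,\qquad|B_-|=R_1|B_+|,\qquad2\theta_1\gamma=R_1|B_+|^2(t_--t_+),$$
where $t_\pm=A_\pm/B_\pm$. So $R_1=R$ by Lemma 6.

Since $|t_-|=|t_+|$, we also get $\gamma/\bar\gamma=-t_-/\overline{t_+}$. The same identity holds at $\omega_4$ with the same $\gamma$. Dividing the two gives $X_-/\overline{X_+}=1$. By (12), this says $e^{2i(\Theta-pL)}=1$. ∎

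Call a point of $\mathcal P$ *good* if some $p>0$ satisfies both $E^*=E(-p^2,q)$ and (4). Such a $p$ is unique, because $\operatorname{tr}T=2\cosh\pi p$. We show that every point is good.

**The good set is closed, and $p$ is continuous on it.** By Stirling's formula, $\Theta$ is bounded uniformly in $p>0$ and $\theta$: the terms of order $p\log p$ and $p$ cancel. By (10),
$$2<L(p,q)\le-\log|q|+\tfrac13 .$$
So along a convergent sequence of good points, $p$ stays bounded.

At the limit point the $\theta_j$ are not all $\frac12$. Hence at most one of the eight numbers $1\pm\theta_1\pm\theta_2$, $1\pm\theta_3\pm\theta_4$ is zero, and the others are positive. If $p\to0$ along a subsequence, then $\liminf\Theta\ge\pi/2$ while $pL\to0$. This contradicts (4). Every subsequential limit of $p$ is therefore positive and makes the limit point good. Uniqueness of $p$ gives continuity.

**The good set is open in $\mathcal P^\circ$.** By (10), $E_\lambda\ne0$. Near a good point we can therefore solve $E(\lambda,q)=E^*$ for a continuous complex function $\lambda$ close to $-p^2$.

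The number $2\cos\pi\sqrt\lambda=\operatorname{tr}T$ is real. Near a negative real number, $\lambda\mapsto\cos\pi\sqrt\lambda$ is locally biholomorphic and real on the real axis. So $\lambda$ is real and negative. Lemma 7 applies, and its integer remains zero by continuity.

**There is a good point in $\mathcal P^\circ$.** Take $\tau=i$ and all $\theta_j$ equal to $\theta$. Put $g=\theta^2-\frac14<0$, so that $V=4g\wp_*(2u)$.

The rotation $u\mapsto iu$ induces a Möbius map permuting the $z_j$. By uniqueness of the metric, $W(iu)=W(u)$, so $Q(iu)=-Q(u)$. Thus the Laurent series of $Q$ at $0$ has no constant term. This gives
$$E^*=4gc_0,\qquad c_0=\tfrac13-2\sum_{k\ge1}\sinh^{-2}(k\pi)>0 .$$

Let $\theta\uparrow\frac12$. The contraction in Lemma 5 gives $\|y\|=O(|g|)$, so $E(\lambda,q)=\lambda+O(g^2)$ uniformly for $\lambda$ near $0$. This function is real for real $\lambda$. By the intermediate value theorem, $E^*=E(-p^2,q)$ for some $p\sim2\sqrt{c_0|g|}$.

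Now $p\to0$ and $(1-2\theta)/p\to0$. The two terms $\operatorname{Im}\log\Gamma(\frac{1-2\theta+ip}2)$ in $\Theta$ each tend to $-\pi/2$, and the other gamma terms tend to $0$. So $\Theta-pL\to0$. By Lemma 7, $\Theta-pL=0$ once $\theta$ is close enough to $\frac12$.

By connectedness and density, every point of $\mathcal P$ is good.

**The root is the least one.** For $0<s\le1$, let $p(s)$ be the value of $p$ at the nome $sq$. It is continuous. It tends to $0$ with $s$, because $\Theta$ is bounded and $L\to\infty$ uniformly in $p$.

If $0<p'<p(1)$, then $p'=p(s)$ for some $s<1$. By (10),
$$s\,\partial_sL(p',sq)=-\operatorname{Re}E_\lambda(-p'^2,sq)<0 .$$
Hence $\Theta(p')=p'L(p',sq)>p'L(p',q)$, so $p'$ is not a root of (4). This proves (b).

**The formula.** On $\mathcal P^\circ$, formula (5) is (13) with $R_1=R$. To pass to the boundary, write $M(t)$ for $R|\varphi_+|^2$ with $\theta_1$ replaced by $t$ and $p$ held fixed. Since $E$ and $H$ are even in $\theta_1$, negating $\theta_1$ inverts $R$ and exchanges $\varphi_+$ with $\varphi_-$. Thus
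$$W=\frac{M(-\theta_1)-M(\theta_1)}{2\theta_1}.$$
The function $M$ is smooth in all its parameters, and $p$ and $W$ are continuous on $\mathcal P$. So the identity extends to $\mathcal P$, with value $-M'(0)$ when $\theta_1=0$. This proves (c). ∎

## References

- **[Ag]** S. Agard, *Distortion theorems for quasiconformal mappings*, Ann. Acad. Sci. Fenn. A I 413 (1968).
- **[ASVV]** G. D. Anderson, T. Sugawa, M. K. Vamanamurthy, M. Vuorinen, *Twice-punctured hyperbolic sphere with a conical singularity and generalized elliptic integral*, arXiv:0903.1761.
- **[BIPT]** G. Bonelli, C. Iossa, D. Panea Lichtig, A. Tanzini, *Irregular Liouville correlators and connection formulae for Heun functions*, Comm. Math. Phys. 397 (2023).
- **[Bo]** G. Bogo, *Accessory parameters for four-punctured spheres*, SIGMA 18 (2022), 024.
- **[DGP]** H. Desiraju, P. Ghosal, A. Prokhorov, *Proof of Zamolodchikov conjecture for semi-classical conformal blocks on the torus*, arXiv:2407.05839.
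- **[FO]** P. Flajolet, A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990).
- **[FSX]** Y. Feng, Y. Shi, B. Xu, *Isolated singularities of conformal hyperbolic metrics*, arXiv:1711.01018.
- **[He]** M. Heins, *On a class of conformal metrics*, Nagoya Math. J. 21 (1962).
- **[HJ]** L. Hadasz, Z. Jaskólski, *Liouville theory and uniformization of four-punctured sphere*, arXiv:hep-th/0604187.
- **[HJP]** L. Hadasz, Z. Jaskólski, M. Piątek, *Classical geometry from the quantum Liouville theory*, arXiv:hep-th/0504204.
- **[KRS]** D. Kraus, O. Roth, T. Sugawa, *Metrics with conical singularities on the sphere and sharp extensions of the theorems of Landau and Schottky*, Math. Z. 267 (2011); arXiv:0911.0758.
- **[LN]** O. Lisovyy, A. Naidiuk, *Perturbative connection formulas for Heun equations*, arXiv:2208.01604.
- **[Me]** P. Menotti, *Convergence of classical conformal blocks*, arXiv:2512.18666.
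- **[MM]** H. Masai, R. Matsuda, *Numerical analysis on one-dimensional Teichmüller spaces via renormalized volume*, arXiv:2612.08535.
- **[NRS]** N. Nekrasov, A. Rosly, S. Shatashvili, *Darboux coordinates, Yang–Yang functional, and gauge theory*, arXiv:1103.3919.
- **[Po]** H. Poincaré, *Les fonctions fuchsiennes et l'équation $\Delta u=e^u$*, J. Math. Pures Appl. (5) 4 (1898).
- **[TZ]** L. Takhtajan, P. Zograf, *Hyperbolic 2-spheres with conical singularities, accessory parameters and Kähler metrics on $\mathcal M_{0,n}$*, Trans. Amer. Math. Soc. 355 (2003).
- **[ZZ]** A. Zamolodchikov, Al. Zamolodchikov, *Conformal bootstrap in Liouville field theory*, Nucl. Phys. B 477 (1996).
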